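\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{From isomorphic to isometric genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of separable Banach spaces is isomorphically (isometrically) generic if every separable Banach space which is isomorphically (isometrically) universal for it is so for all separable Banach spaces. We prove that the two notions coincide for every class closed under isomorphisms, and that they still coincide if the norms are required to be locally uniformly rotund, Fr\'echet smooth, $C^k$-smooth, real analytic or polyhedral. For example, the reflexive hereditarily indecomposable spaces which are, together with their duals, locally uniformly rotund and Fr\'echet smooth form an isometrically generic class. This improves results of G.~Godefroy and N.~J.~Kalton and of O.~Kurka.
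\end{abstract}
\maketitle

\section{Introduction}

In 1980, J.~Bourgain \cite{bourgain} strengthened a theorem of W.~Szlenk \cite{szlenk} by showing that the class of separable reflexive spaces is \emph{isomorphically generic}. This means that a separable Banach space which contains an isomorphic copy of every member of the class contains an isomorphic copy of every separable Banach space. S.~A.~Argyros \cite{argyros} proved the same for the reflexive hereditarily indecomposable spaces. After the works of B.~Bossard \cite{bossard} and of S.~A.~Argyros and P.~Dodos \cite{argyrosdodos}, the isomorphically generic classes were characterized in terms of analytic sets by P.~Dodos \cite{dodos}.

\emph{Isometrically generic} classes are defined in the same way, with isometric copies in place of isomorphic ones. Examples have been found one at a time. G.~Godefroy and N.~J.~Kalton \cite{godkal} treated the strictly convex spaces. O.~Kurka treated the reflexive Fr\'echet smooth spaces and the spaces with Fr\'echet smooth dual in \cite{kurka}, and the Schur spaces in \cite{kurkaamalg}. Each of these proofs builds a tree space whose norm is tailored to the class. Kurka \cite{kurkanonuniv} also found the isometric counterpart of Dodos' characterization. The two genericities thus have parallel descriptions, but these do not tell when the isomorphic one implies the isometric one.

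We show in Theorem \ref{thmmain} that the two genericities are equivalent for every class which is closed under isomorphisms. The equivalence survives if we keep only those members whose norm has any prescribed combination of the following properties: strict convexity, local uniform rotundity (LUR), G\^ateaux smoothness, Fr\'echet smoothness, $C^k$-smoothness, real analyticity. It survives also if we keep only the polyhedral members. So every isomorphic genericity theorem has an isometric version.

In particular (Corollary \ref{corlist}), the reflexive hereditarily indecomposable spaces $X$ such that both $X$ and $X^*$ are LUR and Fr\'echet smooth form an isometrically generic class. This class lies in the intersection of the two classes from the main theorem of \cite{kurka}. The spaces with a strictly convex real analytic norm are isometrically generic as well.

Three complements describe the limits of the result. Theorem \ref{thmdist} determines exactly how much the norms of a given class have to be distorted. Remark \ref{remlimits} shows that uniform versions of the above properties cannot be prescribed. Proposition \ref{propexample} shows that the analogous principle fails if universality is replaced by the containment of an arbitrary fixed space.

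Since the class is arbitrary, we cannot construct its members, and we have to find a suitable tree inside a given space $X$. A large Bourgain index provides a tall tree of finite-dimensional pieces of $C(\{0,1\}^{\mathbb N})$ in $X$, but says nothing about the mutual position of different branches. The main step (Section 2 and Proposition \ref{proptree}) is to select vectors and norming functionals so that the branches do not interfere.

Several ideas are borrowed. Passing to a smaller part of the Cantor set in order to control Hahn--Banach extensions goes back to A.~Pe\l czy\'nski \cite{pelczynski}. Trees of indicator functions were used by J.~Bourgain \cite{bourgainszlenk}, and related trees in $X\times X^*$ describe complemented copies of $C(K)$ in a recent paper of J.~Rondo\v s and D.~Sobota \cite{rondossobota}. W.~B.~Johnson and E.~Odell \cite{johnsonodell} used renormings which make certain $\ell_\infty$-trees isometric. The damping factors in Lemma \ref{lemsandwich} are modelled on \cite{godkal} and \cite[Section 4]{kurka}. The norms in Section 4 are relative versions of norms due to V.~P.~Fonf \cite{fonf} and P.~H\'ajek \cite{hajek} (see also \cite{dfh}).

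\section*{Notions and notation}

All Banach spaces are real. A space is \emph{isomorphically (isometrically) universal} if it contains an isomorphic (isometric) copy of every separable Banach space. The \emph{distance} of two spaces is their Banach--Mazur distance. Smoothness of a norm is meant away from the origin. A norm is \emph{polyhedral} if the unit ball of each finite-dimensional subspace is a polytope. For the other notions of renorming theory, see \cite{dgz}.

For a finite sequence $t$, we denote by $|t|$ its length, by $t|k$ its initial segment of length $k$ and by $t^-$ the sequence $t$ without its last term. We write $s\subset t$ if $s$ is an initial segment of $t$, possibly $t$ itself. A \emph{tree} is a non-empty subset of $\mathbb N^{<\mathbb N}$ closed under initial segments. The trees form a compact subset $\mathrm{Tr}$ of $2^{\mathbb N^{<\mathbb N}}$. The set of \emph{well-founded} trees, i.e., those without an infinite branch, is not analytic \cite[(27.1)]{kechris}. For a well-founded tree $T$, we put
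$$ h_T(t)=\sup\{h_T(s)+1: s\in T,\ s^-=t\},\qquad t\in T. $$
The countable ordinal $h_T(\emptyset)$ is the \emph{rank} of $T$.

The letters $\sigma,\tau$ always stand for finite sequences of zeros and ones. We put
$$ \Delta=\{0,1\}^{\mathbb N},\qquad \Delta_\sigma=\{p\in\Delta:\sigma\subset p\},\qquad E_n=\mathrm{span}\{\one_{\Delta_\sigma}:|\sigma|=n\}. $$
The spaces $E_0\subset E_1\subset\dots$ have dense union in the isometrically universal space $C(\Delta)$.

By $\mathcal{SE}$ we denote the standard Borel space of closed subspaces of $C([0,1])$. We fix Borel mappings $y_i:\mathcal{SE}\to C([0,1])$ such that $\{y_i(X):i\in\mathbb N\}$ is a dense subset of $X$ for every $X$ \cite[(12.13)]{kechris}. Coding operators by their values on these points, one sees in the usual way (cf.\ \cite{bossard}) that the relations ``$X$ embeds isomorphically into $Y$'' and ``the distance of $X$ and $Y$ is less than $D$'' are analytic. We use the following theorems of Dodos \cite{dodos} and Kurka \cite[Theorem 1.1]{kurkanonuniv}.

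\begin{itemize}
\item[(D)] If an analytic set $\mathcal A\subset\mathcal{SE}$ has no isomorphically universal member, then some separable Banach space which is not isomorphically universal contains an isomorphic copy of every member of $\mathcal A$.
\item[(K)] If an analytic set $\mathcal A\subset\mathcal{SE}$ has no isometrically universal member, then some separable Banach space which is not isometrically universal contains an isometric copy of every member of $\mathcal A$.
\end{itemize}

\section{Selection of functionals}

In this section, we show that a large Bourgain index yields finite systems of vectors and functionals which can be extended many times, with the new vectors weakly close to $0$ and the new functionals $w^*$-close to the old ones (Proposition \ref{propsystem}).

We fix a separable Banach space $X$ and $\lambda\ge1$. We equip $B=\lambda B_{X^*}$ with the $w^*$-topology, and we denote by $\dist$ a metric which induces this compact topology.

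\begin{definition}
Let $\mathcal U=\mathcal U_\lambda(X)$ be the set of all linear mappings $u:E_n\to X$, $n\ge0$, such that
$$ \lambda^{-1}\|a\|\le\|ua\|\le\|a\|,\qquad a\in E_n. $$
We call $n$ the \emph{level} of $u$. By $u'\supset u$ we mean that $u'\in\mathcal U$ extends $u$ or equals $u$. By recursion on an ordinal $\xi$, we write $\rk u\ge\xi$ if, for every $\xi'<\xi$, there is $u'\supset u$ of level $n+1$ with $\rk u'\ge\xi'$. We write $i_\lambda(X)\ge\xi$ if $\rk u\ge\xi$ for some $u$ of level $0$.
\end{definition}

If $u$ has level $n$ and $\rk u\ge\xi+L$ with $L\in\mathbb N$, then some $u'\supset u$ of level $n+L$ satisfies $\rk u'\ge\xi$.

\begin{definition} \label{defsystem}
A \emph{$k$-system} consists of vectors $w_\tau\in X$, $|\tau|\le k$, and functionals $\varphi_\sigma\in B$, $|\sigma|=k$, such that, for all scalars $c_\tau$,
\begin{equation} \label{sys1}
\Big\|\sum_{|\tau|\le k}c_\tau w_\tau\Big\|\le\max_{|\sigma|\le k}\Big|\sum_{\tau\subset\sigma}c_\tau\Big|,
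\end{equation}
and such that
\begin{equation} \label{sys2}
\varphi_\sigma(w_\tau)=1\ \text{ if }\tau\subset\sigma,\qquad \varphi_\sigma(w_\tau)=0\ \text{ otherwise}.
\end{equation}
By recursion on $\gamma$, we say that the system has \emph{order $\ge\gamma$} if, for every $\gamma'<\gamma$, every weak neighbourhood $V$ of $0$ in $X$ and every $\delta>0$, there is a $(k+1)$-system $(w'_\tau),(\varphi'_\sigma)$ of order $\ge\gamma'$ such that $w'_\tau=w_\tau$ for $|\tau|\le k$ and
$$ w'_\sigma\in V,\qquad \dist(\varphi'_\sigma,\varphi_{\sigma^-})<\delta,\qquad |\sigma|=k+1. $$
\end{definition}

\begin{proposition} \label{propsystem}
If $i_\lambda(X)\ge\omega^\gamma$, then there is a $0$-system of order $\ge\gamma$.
\end{proposition}

For $u\in\mathcal U$ of level $n$ and $p\in\Delta$, we put
$$ \Ext(u,p)=\{\varphi\in B:\varphi(ua)=a(p)\text{ for all }a\in E_n\}. $$
This set is non-empty by the Hahn--Banach theorem. It depends only on $u$ and $p|n$, and $\Ext(u',p)\subset\Ext(u,p)$ whenever $u'\supset u$.

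\begin{definition}
A \emph{configuration} is a triple $(u,(A_i)_{i\in I},(F_i)_{i\in I})$ where $u\in\mathcal U$, $I$ is finite, $A_i\subset\Delta$ are non-empty sets with $\one_{A_i}$ in the domain of $u$, and $F_i\subset B$ are closed. It has \emph{width $\ge\xi$} if there is an ordinal $\beta$, called a \emph{witness}, such that $\rk u\ge\beta+\xi$ and
$$ u'\supset u,\quad \rk u'\ge\beta,\quad i\in I,\quad p\in A_i\qquad\Rightarrow\qquad F_i\cap\Ext(u',p)\ne\emptyset. $$
A \emph{refinement} of it is a configuration $(u',(A'_i)_{i\in I},(F'_i)_{i\in I})$ with $u'\supset u$, $A'_i\subset A_i$ and $F'_i\subset F_i$.
\end{definition}

If a witness exists, then all the sets $F_i$ are non-empty, as we can take $u'=u$.

\begin{lemma} \label{lemsplit}
For every finite $I$ and $\delta>0$, there is $M\in\mathbb N$ such that, for every $\xi$, each configuration indexed by $I$ of width $\ge\xi\cdot M$ has a refinement of width $\ge\xi$ in which all the sets $F'_i$ have diameter less than $\delta$.
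\end{lemma}

\begin{proof}
Consider first a configuration $(u,(A_i),(F_i))$ of width $\ge\xi\cdot2$ with a witness $\beta$. Let $j\in I$ and $F_j=F'\cup F''$ where $F',F''$ are closed. We find a refinement of width $\ge\xi$ in which $F_j$ is replaced by $F'$ or by $F''$.

Suppose that $F'$ meets $\Ext(u',p)$ whenever $u'\supset u$, $\rk u'\ge\beta+\xi$ and $p\in A_j$. Then we just replace $F_j$ by $F'$ and use the witness $\beta+\xi$.

Otherwise, there are $u'\supset u$ with $\rk u'\ge\beta+\xi$ and $p\in A_j$ such that $F'\cap\Ext(u',p)=\emptyset$. Let $n$ be the level of $u'$ and $A'=\Delta_{p|n}\subset A_j$. If $u''\supset u'$, $\rk u''\ge\beta$ and $q\in A'$, then $\Ext(u'',q)$ meets $F_j$ and is contained in $\Ext(u',q)=\Ext(u',p)$. Hence it meets $F''$. So we replace $u,A_j,F_j$ by $u',A',F''$ and keep the witness $\beta$.

Now, cover $B$ by $m$ closed sets of diameter less than $\delta$. After at most $m$ such steps for each index, every $F'_i$ is contained in one of these sets. Thus $M=2^{m|I|}$ works.
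\end{proof}

\begin{lemma} \label{lemorder}
Let $u\in\mathcal U$ and let $A_\tau\subset\Delta$, $|\tau|\le k$, be non-empty sets with indicators in the domain of $u$. Suppose that $A_{\tau0},A_{\tau1}$ are disjoint subsets of $A_\tau$ for $|\tau|<k$ and that $(u,(A_\sigma)_{|\sigma|=k},(F_\sigma)_{|\sigma|=k})$ is a configuration of width $\ge\omega^\gamma$. Then there are $\varphi_\sigma\in F_\sigma$ which form, together with the vectors $w_\tau=u\one_{A_\tau}$, a $k$-system of order $\ge\gamma$.
\end{lemma}

\begin{proof}
We proceed by induction on $\gamma$, for all $k$ at once. Each non-zero value of $\sum c_\tau\one_{A_\tau}$ has the form $\sum_{\tau\subset\sigma}c_\tau$, and so (\ref{sys1}) follows from $\|u\|\le1$. If $|\sigma|=k$, $p\in A_\sigma$ and $u'\supset u$, then every $\varphi_\sigma\in\Ext(u',p)$ satisfies (\ref{sys2}). Therefore, we may intersect $F_\sigma$ with the closed set defined by (\ref{sys2}) without losing width. After that, each point $\varphi$ of the non-empty compact set
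$$ F=\prod_{|\sigma|=k}F_\sigma $$
forms a $k$-system with the vectors $w_\tau$. This settles the case $\gamma=0$.

Let $\gamma>0$ and assume that none of these systems has order $\ge\gamma$. For each $\varphi\in F$, choose $\gamma_\varphi<\gamma$, $V_\varphi$ and $\delta_\varphi$ for which the extension required in Definition \ref{defsystem} does not exist. With respect to the maximum metric, $F$ is covered by the open balls with centres $\varphi$ and radii $\delta_\varphi/2$, where $\varphi$ runs over a finite set $Q\subset F$. Put
$$ \gamma'=\max_{\varphi\in Q}\gamma_\varphi,\qquad V=\bigcap_{\varphi\in Q}V_\varphi,\qquad \delta=\min_{\varphi\in Q}\delta_\varphi/2. $$
There are $\psi_1,\dots,\psi_l\in B_{X^*}$ and $\eta>0$ such that $V$ contains every $x$ with $\max_j|\psi_j(x)|<\eta$. For any $v\in\mathcal U$ of any level $n$, we have $\sum_{|\tau|=n}|\psi_j(v\one_{\Delta_\tau})|\le1$, and thus
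\begin{equation} \label{count}
v\one_{\Delta_\tau}\notin V\quad\text{for at most $l/\eta$ sequences $\tau$ of length $n$.}
\end{equation}
Choose $L\in\mathbb N$ with $2^L\ge l/\eta+2$.

For every $M\in\mathbb N$, we have $(\omega^{\gamma'}+L)\cdot M<\omega^{\gamma'+1}\le\omega^\gamma$. So Lemma \ref{lemsplit} provides a refinement $(u',(A'_\sigma),(F'_\sigma))$ of width $\ge\omega^{\gamma'}+L$, with a witness $\beta$, in which the sets $F'_\sigma$ have diameter less than $\delta$. Their product is non-empty, and so it meets one of our balls. Hence there is $\varphi\in Q$ such that
\begin{equation} \label{near}
\dist(\psi,\varphi_\sigma)<\delta_\varphi,\qquad \psi\in F'_\sigma,\ |\sigma|=k.
\end{equation}

Let $n$ be the level of $u'$, and let $u''\supset u'$ of level $n+L$ satisfy $\rk u''\ge\beta+\omega^{\gamma'}$. Each $A'_\sigma$ contains at least $2^L$ sets $\Delta_\tau$ with $|\tau|=n+L$. By (\ref{count}), we can choose two of them, say $A_{\sigma0}$ and $A_{\sigma1}$, whose indicators are mapped into $V$ by $u''$. The configuration
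$$ \big(u'',(A_\sigma)_{|\sigma|=k+1},(F'_{\sigma^-})_{|\sigma|=k+1}\big) $$
has width $\ge\omega^{\gamma'}$, with the witness $\beta$. The induction hypothesis gives a $(k+1)$-system of order $\ge\gamma'\ge\gamma_\varphi$ whose vectors extend $(w_\tau)_{|\tau|\le k}$. Its new vectors lie in $V\subset V_\varphi$, and its functionals satisfy $\varphi'_\sigma\in F'_{\sigma^-}$. In view of (\ref{near}), this contradicts the choice of $\gamma_\varphi,V_\varphi,\delta_\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsystem}]
Let $u$ of level $0$ satisfy $\rk u\ge\omega^\gamma$. We apply Lemma \ref{lemorder} with $k=0$, $A_\emptyset=\Delta$, $F_\emptyset=B$ and the witness $0$.
\end{proof}

\section{Construction of a tree}

In this section, we arrange the systems along a well-founded tree (Proposition \ref{proptree}). Then we describe norms for which the result is an obstacle to isometric embeddings (Lemmas \ref{lemmiss} and \ref{lemsandwich}).

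For a well-founded tree $T$, we put
$$ K_T=\{(t,\sigma):t\in T,\ |\sigma|=|t|\}. $$
The relation $\subset$ and the operation $\kappa\mapsto\kappa^-$ are understood coordinatewise, and $o=(\emptyset,\emptyset)$ is the root. For $\nu\in K_T$, let $\chi_\nu$ be the indicator of $\{\kappa\in K_T:\nu\subset\kappa\}$.

We identify $\kappa\in K_T$ with the point $\{\nu:\nu\subset\kappa\}$ of $2^{K_T}$. A limit of such points is a chain which contains $o$ and is closed under initial segments. This chain is finite, because $T$ is well-founded. Hence $K_T$ is a countable compact space, and the functions $\chi_\nu$ are continuous.

\begin{proposition} \label{proptree}
Let $T$ be a well-founded tree of rank $\gamma$, let $X$ be a separable Banach space with $i_\lambda(X)\ge\omega^\gamma$ and let $c>1$. Then there are an operator $S:X\to C(K_T)$ with $\|S\|\le c\lambda$ and vectors $w_\nu\in X$, $\nu\in K_T$, such that

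{\rm (a)} $Sw_\nu=\chi_\nu$ for every $\nu\in K_T$,

{\rm (b)} $\|x\|\le\|Sx\|$ whenever $t\in T$ and $x\in X_t=\mathrm{span}\{w_{(r,\sigma)}:r\subset t,\ |\sigma|=|r|\}$.
\end{proposition}

\begin{proof}
Enumerate $T$ as $t_0=\emptyset,t_1,\dots$ so that each node comes after its proper initial segments. Then $|t_n|\le n$. We say that $(t_n,\sigma)\in K_T$ has \emph{number} $n$, so at most $2^n$ points have number $n$. Let $x_1,x_2,\dots$ be dense in $X$, let $\eta=1-1/c$ and $\delta_n=8^{-n}\eta$.

By recursion on the number of $\nu$, we choose $w_\nu\in X$ and $\varphi_\nu\in B$. We require that, for each $t\in T$, the vectors $w_{(t|k,\tau)}$, $|\tau|=k\le|t|$, and the functionals $\varphi_{(t,\sigma)}$ form a $|t|$-system of order $\ge h_T(t)$. For $\nu$ with number $n\ge1$, we require moreover that
\begin{equation} \label{tree1}
|\varphi_\kappa(w_\nu)|\le\delta_n\quad\text{if $\kappa$ has number less than $n$},
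\end{equation}
\begin{equation} \label{tree2}
|(\varphi_\nu-\varphi_{\nu^-})(x)|\le\delta_n\quad\text{if }x\in\{x_1,\dots,x_n\}\cup\{w_\kappa:\kappa\text{ has number less than }n\}.
\end{equation}
The first step is Proposition \ref{propsystem}. In the $n$-th step, we apply Definition \ref{defsystem} to the system at $t_n^-$, with $\gamma'=h_T(t_n)$. A suitable $V$ gives (\ref{tree1}), and a small enough $\delta$ gives (\ref{tree2}).

Define $S_0:X\to\ell_\infty(K_T)$ by $(S_0x)(\kappa)=\varphi_\kappa(x)$. Then $\|S_0\|\le\lambda$ and, pointwise,
$$ S_0x=\varphi_o(x)\chi_o+\sum_{\nu\ne o}(\varphi_\nu-\varphi_{\nu^-})(x)\,\chi_\nu. $$
For $x=x_j$, the series converges absolutely in norm by (\ref{tree2}). Therefore, $S_0$ maps $X$ into $C(K_T)$.

By (\ref{sys2}), we have $S_0w_o=\chi_o$. Let us show that
\begin{equation} \label{tree3}
\|S_0w_\nu-\chi_\nu\|\le\sum_{j\ge n}\delta_j\quad\text{if $\nu$ has number $n\ge1$}.
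\end{equation}
Let $\kappa=(s,\sigma)\in K_T$. If $t_n\subset s$, then $\varphi_\kappa(w_\nu)=\chi_\nu(\kappa)$ by (\ref{sys2}). Otherwise $\chi_\nu(\kappa)=0$, and the numbers along the path from $o$ to $\kappa$ increase and omit $n$. Let $\kappa'$ be the last point of the path with number less than $n$. Then $|\varphi_{\kappa'}(w_\nu)|\le\delta_n$ by (\ref{tree1}). Each further step leads to a point with a number $j>n$ and changes the value on $w_\nu$ by at most $\delta_j$, due to (\ref{tree2}). This proves (\ref{tree3}).

It remains to remove the errors. Define $R:C(K_T)\to C(K_T)$ by
$$ Rg=\sum_{\nu\ne o}\big(g(\nu)-g(\nu^-)\big)(S_0w_\nu-\chi_\nu). $$
By (\ref{tree3}), we have $\|R\|\le2\sum_{n\ge1}2^n\sum_{j\ge n}\delta_j=\frac{16}{21}\eta\le\eta$. The difference $\chi_\kappa(\nu)-\chi_\kappa(\nu^-)$ is $1$ for $\nu=\kappa$ and $0$ otherwise, and so $(I+R)\chi_\kappa=S_0w_\kappa$ for every $\kappa$. Hence $S=(I+R)^{-1}S_0$ satisfies (a), and $\|S\|\le\lambda/(1-\eta)=c\lambda$.

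Finally, let $x=\sum_{k\le|t|}\sum_{|\tau|=k}c_\tau w_{(t|k,\tau)}\in X_t$. By (a), we have $(Sx)(t|k,\sigma)=\sum_{\tau\subset\sigma}c_\tau$ for $|\sigma|=k\le|t|$. Thus (b) follows from (\ref{sys1}).
\end{proof}

\begin{definition}
A tree $T$ is \emph{represented} in a Banach space $Z$ if there are linear mappings $v_t:E_{|t|}\to Z$, $t\in T$, such that, for $t\in T$ and $a\in E_{|t|}$,
\begin{equation} \label{rep1}
(1-2^{-|t|})\|a\|\le\|v_ta\|\le\|a\|,
\end{equation}
\begin{equation} \label{rep2}
\|v_sa-v_ta\|\le2^{-|t|}\|a\|\quad\text{whenever $s\in T$ and $s^-=t$.}
\end{equation}
\end{definition}

\begin{lemma} \label{lemmiss}
If a separable Banach space $Z$ is not isometrically universal, then some well-founded tree is not represented in $Z$.
\end{lemma}

\begin{proof}
The set of represented trees is the projection of a closed subset of the Polish space $\mathrm{Tr}\times\prod_{t\in\mathbb N^{<\mathbb N}}\mathcal L(E_{|t|},Z)$, and so it is analytic. It contains only well-founded trees. Indeed, along an infinite branch, the mappings $v_t$ would converge pointwise on $\bigcup_nE_n$ by (\ref{rep2}), and the limit would be an isometry by (\ref{rep1}). Since the set of all well-founded trees is not analytic, the lemma follows.
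\end{proof}

\begin{lemma} \label{lemsandwich}
Let $S:X\to C(K_T)$ and $w_\nu\in X$ satisfy {\rm (a)} and {\rm (b)} from Proposition \ref{proptree}. Let $1<c\le2$ and
$$ \rho_\kappa=\max\{1-2^{-|s|},1/c\},\qquad \kappa=(s,\sigma)\in K_T. $$
If an equivalent norm $N$ on $X$ satisfies
\begin{equation} \label{sandwich}
\|Sx\|\le N(x)\le\max\Big\{\|x\|,\ \sup_{\kappa\in K_T}\frac{|(Sx)(\kappa)|}{\rho_\kappa}\Big\},\qquad x\in X,
\end{equation}
then $T$ is represented in $(X,N)$.
\end{lemma}

\begin{proof}
Put $\theta_k=1-2^{-k}$. For $a\in C(\Delta)$, let $a_\sigma$ be the mean value of $a$ on $\Delta_\sigma$ with respect to the usual product measure. For $t\in T$ of length $n$, we define
$$ v_ta=\sum_{k=1}^n\sum_{|\sigma|=k}(\theta_ka_\sigma-\theta_{k-1}a_{\sigma^-})\,w_{(t|k,\sigma)}\in X_t,\qquad a\in E_n. $$
Let $\kappa=(s,\sigma)\in K_T$ and let $l$ be the length of the longest common initial segment of $s$ and $t$. By (a), the sum which gives $(Sv_ta)(\kappa)$ telescopes, and
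$$ (Sv_ta)(\kappa)=\theta_l\,a_{\sigma|l}. $$
It follows that $\|Sv_ta\|=\theta_n\|a\|$ and that $|(Sv_ta)(\kappa)|\le\theta_{|s|}\|a\|\le\rho_\kappa\|a\|$. Also, $\|v_ta\|\le\|a\|$ by (b). So (\ref{sandwich}) gives (\ref{rep1}).

If $s^-=t$ and $a\in E_n$, then
$$ x=v_sa-v_ta=2^{-n-1}\sum_{|\sigma|=n+1}a_\sigma w_{(s,\sigma)}\in X_s. $$
The functions $\chi_{(s,\sigma)}$ have disjoint supports, and thus $\|Sx\|=2^{-n-1}\|a\|$. By (b) and (\ref{sandwich}), we have $N(x)\le c\|Sx\|$, which gives (\ref{rep2}).
\end{proof}

\section{Preservation of smoothness and rotundity}

Since $\rho_\kappa<1$ for every $\kappa$, there is some room between the two sides of (\ref{sandwich}). In this section, we use it to find a norm which is as regular as the original one (Propositions \ref{proppres} and \ref{propmod}).

\begin{definition}
Let $(X,\|\cdot\|)$ be a Banach space, $K$ a non-empty countable compact space and $S:X\to C(K)$ a bounded operator. Let numbers $\mu_\kappa>1$ satisfy $(\mu_\kappa-1)_{\kappa\in K}\in c_0(K)$. Let $m$ and $m_\kappa$, $\kappa\in K$, be positive even integers, the $m_\kappa$ being pairwise distinct. The space $X$ with the norm $\nn{\cdot}$ whose unit ball is
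$$ \Big\{x\in X:\|x\|^m+\sum_{\kappa\in K}\big(\mu_\kappa(Sx)(\kappa)\big)^{m_\kappa}\le1\Big\} $$
is called a \emph{power modification} of $(X,\|\cdot\|)$. The space $X$ with the norm
$$ \nn{x}=\max\Big\{\|x\|,\ \sup_{\kappa\in K}\mu_\kappa|(Sx)(\kappa)|\Big\} $$
is called a \emph{supremum modification} of $(X,\|\cdot\|)$.
\end{definition}

\begin{proposition} \label{proppres}
Both formulae define equivalent norms with $\nn{x}\ge\max\{\|x\|,\|Sx\|\}$.

{\rm (A)} A power modification inherits from $\|\cdot\|$ each of the following properties: strict convexity, LUR, G\^ateaux smoothness, Fr\'echet smoothness, $C^k$-smoothness for $1\le k\le\infty$, real analyticity.

{\rm (B)} A supremum modification inherits polyhedrality.
\end{proposition}

\begin{proof}
(A) Put $\Psi(g)=\sum_\kappa(\mu_\kappa g(\kappa))^{m_\kappa}\in[0,\infty]$ for $g\in C(K)$. This function is even, convex and lower semicontinuous. If $q<q'<1$, then $\mu_\kappa q\le q'$ for all but finitely many $\kappa$. As the exponents are distinct, the series converges uniformly on $\{\|g\|\le q\}$, even for complex $g$. Hence $\Psi$ is real analytic on the open unit ball of $C(K)$. Moreover, $\Psi(g)\le1$ implies $\|g\|<1$, because $|g|$ attains its maximum and $\mu_\kappa>1$.

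So the convex function $\Phi(r,g)=r^m+\Psi(g)$ is real analytic on an open set containing $\{\Phi\le1\}$. It follows that $\{\Phi\le1\}$ is the unit ball of an equivalent norm $M$ on $\mathbb R\oplus C(K)$, that the unit sphere is $\{\Phi=1\}$ and that $M(r,g)\ge\max\{|r|,\|g\|\}$. At a point $z$ of the sphere, convexity gives $\Phi'(z)z\ge\Phi(z)-\Phi(0)=1$. The implicit function theorem, applied to the equation $\Phi(z/M(z))=1$, shows that $M$ is real analytic away from $0$. Since
$$ \nn{x}=M(\|x\|,Sx), $$
the norm $\nn{\cdot}$ is equivalent to $\|\cdot\|$, satisfies the required estimate and inherits all the listed kinds of smoothness by the chain rule.

Let us turn to rotundity. Suppose that $\nn{x}=\nn{x_n}=1$ and $\nn{x+x_n}\to2$. The function $f(y)=\|y\|^m+\Psi(Sy)$ equals $1$ on the unit sphere of $\nn{\cdot}$, and it is Lipschitz on $\{y:\nn{y-x}\le3\delta\}$ for some $\delta\in(0,1)$. Put
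$$ y_n=(1-\delta)x+\delta x_n,\qquad z_n=(x+y_n)/2. $$
By convexity, $\nn{y_n}\to1$ and $\nn{z_n}\to1$. For large $n$, these points and their normalizations lie within $3\delta$ of $x$. Thus $f(y_n)\to1$ and $f(z_n)\to1$. As $\Psi\circ S$ is convex,
\begin{align*}
0&\le\frac{\|x\|^m+\|y_n\|^m}2-\Big(\frac{\|x\|+\|y_n\|}2\Big)^m\\
&\le\frac{\|x\|^m+\|y_n\|^m}2-\|z_n\|^m\le\frac{f(x)+f(y_n)}2-f(z_n)\to0.
\end{align*}
Since $m\ge2$, we obtain $\|y_n\|\to\|x\|$ and $\|z_n\|\to\|x\|$. If $\|\cdot\|$ is LUR, then $y_n\to x$, and so $x_n\to x$. Strict convexity is obtained by the same argument with a constant sequence $x_n$.

(B) The equivalence and the estimate are clear. We show that, near each $x\ne0$, the supremum in the definition of $\nn{\cdot}$ can be restricted to a finite set. If $Sx=0$, then $\nn{\cdot}=\|\cdot\|$ near $x$. Otherwise, let $|Sx|$ attain its maximum at $\nu$ and let $1<\mu<\mu_\nu$. For $y$ near $x$, we have $\mu_\nu|(Sy)(\nu)|>\mu\|Sy\|$, and so only the finitely many $\kappa$ with $\mu_\kappa>\mu$ matter. The unit sphere of a finite-dimensional subspace is compact. Hence, on such a subspace, $\nn{\cdot}$ is the maximum of $\|\cdot\|$ and of finitely many linear functionals.
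\end{proof}

\begin{remark} \label{remck}
The proof contains the known facts \cite{fonf,hajek} that $C(K)$, for a countable compact $K$, has a polyhedral norm and a real analytic norm. These are $\sup_\kappa\mu_\kappa|g(\kappa)|$ and $M(0,g)$. The latter is strictly convex, since $\Psi$ is strictly convex where it is finite.
\end{remark}

\begin{proposition} \label{propmod}
Let $T$ be a well-founded tree of rank $\gamma$, let $X$ be a separable Banach space with $i_\lambda(X)\ge\omega^\gamma$ and let $\lambda'>\lambda$. Then $T$ is represented in a power modification and in a supremum modification of $X$, both of which satisfy
$$ \|x\|\le\nn{x}\le\lambda'\|x\|,\qquad x\in X. $$
\end{proposition}

\begin{proof}
Choose $1<c\le2$ with $c^3\lambda\le\lambda'$. Let $S$ be given by Proposition \ref{proptree} and let $\rho_\kappa$ be as in Lemma \ref{lemsandwich}. Choose $1<\mu_\kappa<1/\rho_\kappa$ with $(\mu_\kappa-1)\in c_0(K_T)$. Then choose the exponents so large that
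$$ c^{-m}+\sum_{\kappa\in K_T}(\mu_\kappa\rho_\kappa)^{m_\kappa}\le1. $$
Let $\nn{\cdot}$ be either of the two modifications given by these numbers and by the operator $cS$. Then $\nn{x}\ge c\|Sx\|$. If $\|x\|\le1/c$ and $c|(Sx)(\kappa)|\le\rho_\kappa$ for all $\kappa$, then $\nn{x}\le1$. Hence $N=c^{-1}\nn{\cdot}$ satisfies (\ref{sandwich}). So $T$ is represented in $(X,N)$, which is isometric to $(X,\nn{\cdot})$. Finally, (\ref{sandwich}) gives
$$ \nn{x}\le c\max\{\|x\|,c\|Sx\|\}\le c^3\lambda\|x\|. $$
\end{proof}

\section{A non-universal target}

Genericity concerns the containment of one particular space, namely $C(\Delta)$. In this section, we show that the passage from isomorphic to isometric containment fails for some other spaces. The section is not needed for the proof of the main theorem.

\begin{proposition} \label{propexample}
There are a separable reflexive space $H$ and a class $\mathcal C$ of separable reflexive spaces, closed under isomorphisms, such that

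{\rm (a)} every separable Banach space which contains an isomorphic copy of every member of $\mathcal C$ contains an isomorphic copy of $H$,

{\rm (b)} some separable Banach space contains an isometric copy of every member of $\mathcal C$ but no isometric copy of $H$.
\end{proposition}

Put $p_k=2+1/k$ and choose $n_k\in\mathbb N$ with $n_k^{1/2-1/p_k}\to\infty$. Let $G$ be the $\ell_{3/2}$-sum of the spaces $\ell_{p_k}^{n_k}$, $k\in\mathbb N$. In the manner of \cite{szlenk}, we define
$$ W_0=\mathbb R,\qquad W_{\alpha+1}=W_\alpha\oplus_2\mathbb R,\qquad W_\alpha=\Big(\bigoplus_{\beta<\alpha}W_\beta\Big)_{\ell_{3/2}}\ \text{ for limit }\alpha<\omega_1. $$
Let $\mathcal C$ consist of all spaces isomorphic to one of the reflexive sequence spaces $X_\alpha=G\oplus_{3/2}W_\alpha$.

\begin{claim} \label{clbasic}
{\rm (i)} Every operator from $\ell_2$ to $X_\alpha$ is compact.

{\rm (ii)} If $(x_1^n)_n,\dots,(x_m^n)_n$ are weakly null sequences in $X_\alpha$, then
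$$ \limsup_n\Big(\sum_{i=1}^m\|x_i^n\|^2\Big)^{1/2}\le2\limsup_n\max_\pm\Big\|\sum_{i=1}^m\pm x_i^n\Big\|. $$
\end{claim}

\begin{proof}
(i) The property holds for finite-dimensional spaces and passes to finite sums. It passes to $\ell_{3/2}$-sums by Pitt's argument. Indeed, a non-compact operator with compact coordinates would map, by the gliding hump method, an orthonormal sequence to a sequence equivalent to the basis of $\ell_{3/2}$. This is impossible, as $3/2<2$.

(ii) Fix $k$ and write $p=p_k$. Let $X'$ be the subspace of $X_\alpha$ obtained by omitting the first $k-1$ summands of $G$. It is built from $\mathbb R$ by iterated $\ell_r$-sums with $r\le p$. By Minkowski's inequality, such sums preserve the estimate $(\sum\|x_i\|^p)^{1/p}\le\|(\sum|x_i|^p)^{1/p}\|$. Using also Khintchine's inequality in each coordinate, we obtain for $x_1,\dots,x_m\in X'$ that
$$ \Big(\sum\|x_i\|^2\Big)^{1/2}\le m^{\frac12-\frac1p}\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|\le2m^{\frac12-\frac1p}\max_\pm\Big\|\sum\pm x_i\Big\|. $$
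Since $X'$ has finite codimension, the distance of $x_i^n$ from $X'$ tends to $0$. So the desired inequality holds with the additional factor $m^{1/2-1/p_k}$, and we let $k\to\infty$.
\end{proof}

Let $J=\{(k,i):k\in\mathbb N,\ 1\le i\le n_k\}$, and let $(z_j)_{j\in J}$ and $(e_j)_{j\in J}$ be the canonical bases of $G$ and $\ell_2(J)$. Let $Y$ be the space $G\oplus\ell_2(J)$ with the equivalent norm
$$ \|g+h\|_Y=\max\Big\{\frac{\|g\|+\|h\|}8,\ \sup_{j\in J}|g(j)-h(j)|\Big\}. $$
Then $\|z_j\|_Y=1$, $\|z_j+e_j\|_Y=1/4$ and $\|\sum_i\pm z_{k,i}\|_Y\le n_k^{1/p_k}$.

\begin{claim} \label{clfinrep}
The space $Y$ is not finitely representable in any member of $\mathcal C$.
\end{claim}

\begin{proof}
Assume that it is finitely representable in $(X_\alpha,N)$ for an equivalent norm $N$. Enumerate the basis of $Y$. There are linear mappings $u_n$ from the span of its first $n$ vectors to $X_\alpha$ such that $(1-1/n)\|y\|_Y\le N(u_ny)\le\|y\|_Y$. By reflexivity, along a subsequence, $u_ny\to uy$ weakly for every finitely supported $y$, where $u:Y\to(X_\alpha,N)$ has norm at most $1$.

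By Claim \ref{clbasic}(i), for all large $k$ and all $i\le n_k$, we have $N(ue_{k,i})\le1/4$, and so $N(uz_{k,i})\le1/2$. For such a $k$, the vectors $x_i^n=u_nz_{k,i}-uz_{k,i}$ tend weakly to $0$ along our subsequence and satisfy
$$ \liminf_nN(x_i^n)\ge\frac12,\qquad N\Big(\sum_i\pm x_i^n\Big)\le2n_k^{1/p_k}. $$
By Claim \ref{clbasic}(ii), we get $n_k^{1/2}\le Cn_k^{1/p_k}$ with $C$ depending only on $N$. This contradicts the choice of $n_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propexample}]
Let $H=Y\oplus_\infty L$ where $L$ is $\ell_2$ with the norm $\max\{\|\cdot\|_\infty,\frac12\|\cdot\|_2\}$. Then $H$ is isomorphic to $G\oplus\ell_2$.

(a) Let a separable space $Z$ contain every $X_\alpha$ isomorphically. By induction, the tree of finite sequences in $W_\alpha$ which are $1$-equivalent to orthonormal ones has rank at least $\alpha$. Uncountably many $W_\alpha$ embed into $Z$ with the same constant, and a closed well-founded tree on a Polish space has countable rank (see \cite{bourgain} or \cite[(31.1)]{kechris}). Hence $Z$ contains a copy of $\ell_2$. It contains also a copy of $G$, and the two spaces are totally incomparable by Claim \ref{clbasic}(i). So the copies have finite-dimensional intersection and closed sum \cite{rosenthal}, and $Z$ contains $G\oplus\ell_2$.

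(b) The spaces in which $Y$ is not finitely representable form a Borel subset of $\mathcal{SE}$, as finite representability can be tested on the points $y_i(X)$. No member of this set contains $H$ isometrically, and the set contains $\mathcal C$ up to isometry by Claim \ref{clfinrep}.

We use the extension of (K) recorded in \cite[Section 1]{kurkanonuniv}. It says that (K) holds with ``contains $H$ isometrically'' in place of ``is isometrically universal'', provided that there are $a\in H$ and $A\subset H$ such that $\|a\pm x\|=\|a\|$ for $x\in A$ and $\overline{\mathrm{span}}\,A$ contains $H$ isometrically. For $a$, we take the first basis vector of $L$. The kernel of the corresponding coordinate functional is isometric to $H$, and we take its ball of radius $1/2$ for $A$.
\end{proof}

\section{Conclusion}

We first record the standard link between the index $i_\lambda$ and Borel sets.

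\begin{lemma} \label{lemborel}
For $\lambda>1$ and $\xi<\omega_1$, there is a Borel set $\mathcal B(\lambda,\xi)\subset\mathcal{SE}$ such that $i_\lambda(X)\ge\xi$ for every $X\notin\mathcal B(\lambda,\xi)$, while no member of $\mathcal B(\lambda,\xi)$ has a subspace at distance less than $\lambda$ from $C(\Delta)$.
\end{lemma}

\begin{proof}
Let $f_1,f_2,\dots$ be the Haar basis of $C(\Delta)$, so that $E_n=\mathrm{span}\{f_1,\dots,f_{2^n}\}$. Call $u\in\mathcal U_\lambda(X)$ \emph{special} if $uf_j=y_{i_j}(X)$ for some indices $i_1,\dots,i_{2^n}$. For fixed indices, the set of all $X$ for which this formula defines a member of $\mathcal U_\lambda(X)$ is Borel. By induction on $\xi$, so is the set of all $X$ for which this member has rank $\ge\xi$ when only special extensions are allowed. Let $\mathcal B(\lambda,\xi)$ consist of the spaces with no special $u$ of level $0$ which has rank $\ge\xi$ in this sense. This set is Borel and has the first property.

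If $X$ has a subspace at distance less than $\lambda$ from $C(\Delta)$, then there are $\eta>0$ and $U:C(\Delta)\to X$ with $(\lambda^{-1}+\eta)\|a\|\le\|Ua\|\le(1-\eta)\|a\|$. Choose indices with $\sum_j\|f_j^*\|\,\|Uf_j-y_{i_j}(X)\|\le\eta$. They define an infinite chain of special operators, and so $X\notin\mathcal B(\lambda,\xi)$.
\end{proof}

\begin{theorem} \label{thmdist}
Let $\mathcal C$ be any class of separable Banach spaces and let $1<D\le\infty$. The following assertions are equivalent.

{\rm (a)} Every analytic set $\mathcal A\subset\mathcal{SE}$ which contains all members of $\mathcal C$ up to isometry has an element with a subspace at distance less than $D$ from $C(\Delta)$.

{\rm (b)} The spaces at distance less than $D$ from a member of $\mathcal C$ form an isometrically generic class.

{\rm (c)} The power modifications of spaces $X\in\mathcal C$ which are at distance less than $D$ from $X$ form an isometrically generic class.

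{\rm (d)} The same holds for the supremum modifications.

For $D=\infty$, these assertions hold if and only if $\mathcal C$ is isomorphically generic.
\end{theorem}

\begin{proof}
Assume (a). Let $Z$ be a separable space which is not isometrically universal. By Lemma \ref{lemmiss}, some well-founded tree $T$ is not represented in $Z$. Let $\gamma$ be its rank. The set
$$ \mathcal B=\bigcap\big\{\mathcal B(\lambda,\omega^\gamma):\lambda\in\mathbb Q,\ 1<\lambda<D\big\} $$
is Borel, and none of its members has a subspace at distance less than $D$ from $C(\Delta)$. By (a), some $X\in\mathcal C$ has no isometric copy in $\mathcal B$. Thus $i_\lambda(X)\ge\omega^\gamma$ for some $\lambda<D$. Proposition \ref{propmod}, applied with $\lambda<\lambda'<D$, gives modifications of $X$ of both kinds in which $T$ is represented. They do not embed isometrically into $Z$. This proves (c) and (d), each of which clearly implies (b).

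Assume that (a) fails for an analytic set $\mathcal A$. The spaces at distance less than $D$ from a member of $\mathcal A$ form an analytic set, none of whose members contains $C(\Delta)$ isometrically. By (K), assertion (b) fails.

Finally, let $D=\infty$. If $\mathcal C$ is isomorphically generic, then (a) holds by (D). Conversely, assume (a) and let a separable space $Z$ contain all members of $\mathcal C$ isomorphically. Applying (a) to the analytic set of spaces which embed isomorphically into $Z$, we see that $Z$ is isomorphically universal.
\end{proof}

\begin{remark}
No finite $D$ works for all isomorphically generic classes. By J.~Lindenstrauss and A.~Pe\l czy\'nski \cite{lp} (see also \cite{johnsonodell}), for each finite $D$ there is an isomorph $X$ of $C([0,1])$ with no subspace at distance less than $D$ from $C(\Delta)$. Then (a) fails for $\mathcal C=\{X\}$.
\end{remark}

\begin{theorem} \label{thmmain}
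Let $\mathcal C$ be a class of separable Banach spaces which is closed under isomorphisms. Let $\mathcal P$ be one of the following classes:
\begin{itemize}
\item the class $\mathcal C$ itself,
\item the members of $\mathcal C$ whose norm has a prescribed set of properties chosen among strict convexity, LUR, G\^ateaux smoothness, Fr\'echet smoothness, $C^k$-smoothness for $1\le k\le\infty$ and real analyticity,
\item the polyhedral members of $\mathcal C$.
\end{itemize}
Then $\mathcal P$ is isometrically generic if and only if it is isomorphically generic.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thmdist} to $\mathcal P$ and $D=\infty$. If $\mathcal P$ is isometrically generic, then (b) holds, and so $\mathcal P$ is isomorphically generic. If $\mathcal P$ is isomorphically generic, then the classes in (c) and (d) are isometrically generic. By Proposition \ref{proppres}, one of them is contained in $\mathcal P$.
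\end{proof}

\begin{corollary} \label{corlist}
A separable Banach space is isometrically universal as soon as it contains an isometric copy of every member of one of the following classes:

{\rm (1)} the separable reflexive hereditarily indecomposable spaces $X$ such that both $X$ and $X^*$ are LUR and Fr\'echet smooth,

{\rm (2)} the separable spaces with a strictly convex real analytic norm,

{\rm (3)} the separable polyhedral spaces,

{\rm (4)} the separable Schur spaces which are LUR and G\^ateaux smooth,

{\rm (5)} the isomorphs of $C([0,1])$ which are LUR and G\^ateaux smooth.
\end{corollary}

\begin{proof}
By Theorem \ref{thmmain}, it is enough to check isomorphic genericity.

(1) The separable reflexive hereditarily indecomposable spaces are isomorphically generic \cite{argyros}, and each of them has an equivalent norm which is LUR and Fr\'echet smooth \cite[Chapter II]{dgz}. For such a norm on a reflexive space, the conditions on $X^*$ are automatic. Indeed, $X^*$ is Fr\'echet smooth by \v Smulyan's criterion. To see that it is LUR, let $x^*,x_n^*\in S_{X^*}$ and $\|x^*+x_n^*\|\to2$. Choose $x,x_n\in S_X$ with $x^*(x)=1$ and $(x^*+x_n^*)(x_n)\to2$. Then $\|x+x_n\|\to2$, and so $x_n\to x$. Hence $x_n^*(x)\to1$, and $x_n^*\to x^*$ by \v Smulyan's criterion again.

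(2), (3) Lemma \ref{lemsandwich} applies to $X=C(K_T)$, the identity $S$ and the supremum norm $N$. So every well-founded tree $T$ is represented in $C(K_T)$. These spaces are isometrically generic by Lemma \ref{lemmiss}, and thus isomorphically generic by Theorem \ref{thmdist}. They have the required norms by Remark \ref{remck}.

(4), (5) Every separable space has an equivalent norm which is LUR and G\^ateaux smooth \cite[Chapter II]{dgz}. The separable Schur spaces are isomorphically generic (see \cite[Section 1]{kurkaamalg}), and so is the class of isomorphs of $C([0,1])$.
\end{proof}

\begin{remark} \label{remlimits}
(i) In (1), one cannot replace LUR by uniform convexity, or Fr\'echet smoothness by uniform or $C^2$-smoothness. A reflexive space with any of these properties is super-reflexive (see \cite{fwz} for $C^2$-smoothness), and one separable reflexive space contains all separable super-reflexive spaces isometrically \cite[Corollary 3]{kurkazippin}.

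(ii) Uniform G\^ateaux smoothness cannot be added to the list in Theorem \ref{thmmain}. It means that, for every $h\in X$ and $\varepsilon>0$, there is $t>0$ with $\|x+th\|+\|x-th\|\le2+\varepsilon t$ for all $x\in S_X$. All the quantifiers can be restricted to countable dense sets, so the class is Borel. It has no isometrically universal member, and thus it is not isometrically generic by (K). It is isomorphically generic, since every separable space has such a norm \cite[Section II.6]{dgz}.

(iii) We do not know how to describe the separable spaces which can take over the role of $C(\Delta)$ in Theorem \ref{thmmain}. By Proposition \ref{propexample}, some reflexive spaces cannot.
\end{remark}

\end{document}
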